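\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\renewcommand{\epsilon}{\varepsilon}

\title[Equality of dimensions for random graph directed attractors]{A short proof of the equality of dimensions for random self-similar graph directed attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Troscheit's theorem on $1$-variable random self-similar graph directed attractors. It states that, whatever the overlaps, their Hausdorff, packing and box counting dimensions almost surely equal one constant, and that this constant is the limit of the roots of the pressures of the $\epsilon$-stopping graphs. The proof uses L\'evy's zero--one law, Birkhoff's theorem for the visits to a set, and the mass distribution principle. It needs neither random matrix products nor a subadditive ergodic theorem.
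\end{abstract}

\maketitle

\section{Introduction}\label{introSect}

A finite family of contracting similitudes of $\R^d$ determines a self-similar set (see Hutchinson~\cite{Hutchinson81}). When the pieces of this set overlap its dimension can be hard to find, but Falconer~\cite{Falconer89} showed that the Hausdorff and box counting dimensions always agree. The reason is simple. If the upper box counting dimension exceeds $s$, then at some scale the set contains so many disjoint copies of itself that iterating them produces a subset of Hausdorff dimension at least $s$.

Self-similar sets generalise to the graph directed sets of Mauldin and Williams~\cite{Mauldin88}, and there are several ways to make either construction random. For random recursive sets, in which all branches evolve independently, the analogue of Falconer's theorem is due to Liu and Wu~\cite{Liu02}. In a $1$-variable construction a single random choice governs a whole level. Under separation conditions the dimensions of such sets, and of their relatives, were found by Hambly~\cite{Hambly92}, Roy and Urba\'nski~\cite{Roy11}, and Barnsley, Hutchinson and Stenflo~\cite{Barnsley12}.

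Troscheit~\cite{Troscheit17} introduced the $1$-variable \emph{Random Graph Directed System} (RGDS), in which the graph itself is drawn afresh at every level. The Main Theorem of that paper gives the equality of dimensions with no separation condition and identifies the common value through a family of pressures. Its proof encodes separated subsystems by infinite matrices over a semiring of words, obtains their Lyapunov exponents from Derriennic's almost subadditive ergodic theorem~\cite{Derriennic83}, compares rows by a renewal argument, and builds a measure from a second, finite matrix model.

The purpose of this note is to show that Falconer's argument can be carried out directly. The obstacle is that the small copies inside a random attractor belong to shifted realisations, and a scale that is favourable for one realisation need not be favourable for the next. We therefore allow the scale to vary. After a zero--one law, a bounded range of scales serves all realisations outside a set of measure less than $\delta$. Along each branch of the construction we use a favourable scale whenever there is one, and otherwise move down by a single edge. The exceptional levels are the same for all branches and have density less than $\delta$, so they cost only $O(\delta)$ in dimension. This estimate is Lemma~\ref{keyLemma}. One application of it gives the equality of dimensions, and a second gives the convergence of the pressures.

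The model, the stopping graphs and the pressures are those of~\cite{Troscheit17}, but no result of that paper is used. The iteration of disjoint copies comes from~\cite{Falconer89}. Moving along an orbit by good blocks of bounded length and by single steps at the rare bad times is the device of Katznelson and Weiss~\cite{Katznelson82}, following Kamae~\cite{Kamae82}, for proving ergodic theorems. Here it is run on every branch of a tree at once.

Section~\ref{resultsSection} describes the model and states the results. All proofs are in Section~\ref{proofSection}.

\section{Notation and preliminaries for $1$-variable RGDS}\label{resultsSection}

Let $\mathbf\Gamma=\{\Gamma_i\}_{i\in\Lambda}$ be a finite collection of finite directed multi-graphs on a common vertex set $V$. Each edge $e$ carries a similitude $S_e$ of $\R^d$ with ratio $c_e\in(0,1)$, and $c_{\min}$ and $c_{\max}$ are the least and greatest of these ratios. Fix a compact set $\Delta$ of diameter $|\Delta|>0$ with $S_e(\Delta)\subseteq\Delta$ for every edge. Let $\mu$ be a Bernoulli measure on $\Omega=\Lambda^{\N}$, let $\sigma$ be the shift, and write $[u]$ for the cylinder of a finite word $u$.

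For $\omega\in\Omega$, an \emph{$\omega$-path from $v$} is a sequence $\e=(e_1,\dots,e_n)$ of consecutive edges that starts at $v$ and has $e_j$ in $\Gamma_{\omega_j}$ for each $j$. We write $|\e|=n$ for its length, $\tau(\e)$ for its terminal vertex, $S_\e=S_{e_1}\circ\dots\circ S_{e_n}$ and $c_\e=c_{e_1}\cdots c_{e_n}$. The empty path from $v$ ends at $v$ and carries the identity map, of ratio $1$. The attractor at $v$ is
\[
K_v(\omega)=\bigcap_{n\geq1}\ \bigcup\bigl\{S_\e(\Delta) : \e\text{ is an $\omega$-path from $v$ of length }n\bigr\}.
\]

\begin{defn}\label{graphDefs}
The collection $\mathbf\Gamma$ is \emph{non-trivial} if in every $\Gamma_i$ every vertex has an outgoing edge. It is \emph{stochastically strongly connected} if for all $v,w\in V$ there is a word $u$ with $\mu([u])>0$ such that each $\omega\in[u]$ admits an $\omega$-path of length $|u|$ from $v$ to $w$.
\end{defn}

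Both conditions are assumed from now on. In~\cite{Troscheit17} it is also required that the maps are not all equal and that $\Delta$ is the closure of its interior; we need neither assumption. For the definitions of the dimensions we refer to~\cite{FractalGeo}. We recall that, for a non-empty bounded set, $\dim_P$ and $\underline\dim_B$ both lie between $\dim_H$ and $\overline\dim_B$.

\subsection{Stopping graphs}\label{stoppingSect}

A family of paths is \emph{separated} if the sets $S_\e(\Delta)$, for $\e$ in the family, are pairwise disjoint.

\begin{defn}
A \emph{selection} $F$ assigns to each $v\in V$ and $\omega\in\Omega$ a non-empty separated family $F_v(\omega)$ of $\omega$-paths from $v$, with lengths between $1$ and some constant $L$. Let $F^{(0)}_v(\omega)$ consist of the empty path and put
\begin{gather*}
F^{(k+1)}_v(\omega)=\bigl\{\f\e : \f\in F^{(k)}_v(\omega),\ \e\in F_{\tau(\f)}(\sigma^{|\f|}\omega)\bigr\},\\
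K^F_v(\omega)=\bigcap_{k\geq0}\ \bigcup_{\f\in F^{(k)}_v(\omega)}S_\f(\Delta).
\end{gather*}
\end{defn}

By induction, different pairs $(\f,\e)$ give disjoint sets $S_{\f\e}(\Delta)$. Thus $F^{(k)}_v(\omega)$ is a separated family of $\omega$-paths from $v$, each of length at least $k$, and $K^F_v(\omega)\subseteq K_v(\omega)$.

For $0<\epsilon<1$ let $E^*_v(\omega,\epsilon)$ be the set of $\omega$-paths $\e$ from $v$ such that $c_\e\leq\epsilon$, while every proper initial segment of $\e$ has ratio greater than $\epsilon$. These paths satisfy
\begin{equation}\label{ratioBounds}
c_{\min}\epsilon<c_\e\leq\epsilon,
\end{equation}
and their length is at most $k_{\max}(\epsilon)$, the least $k$ with $c_{\max}^k<\epsilon$.

\begin{defn}\label{stoppingDefn}
Let $E_v(\omega,\epsilon)$ be a separated subfamily of $E^*_v(\omega,\epsilon)$ of greatest cardinality, chosen in any way that depends on $\omega$ only through its first $k_{\max}(\epsilon)$ letters. We write
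\[
M_v(\omega,\epsilon)=\#E_v(\omega,\epsilon)\geq1.
\]
The selection $(v,\omega)\mapsto E_v(\omega,\epsilon)$ is the \emph{$\epsilon$-stopping graph}. Its $k$-th level is denoted by $E^{(k)}_v(\omega,\epsilon)$ and its limit set by $K_{v,\epsilon}(\omega)$.
\end{defn}

\subsection{Pressure}\label{pressureSect}

For $s\geq0$ put
\begin{equation}\label{sumDef}
Z_k(\omega,s,\epsilon)=\max_{v\in V}\sum_{\f\in E^{(k)}_v(\omega,\epsilon)}c_\f^{\,s}.
\end{equation}

\begin{defn}
The \emph{lower $(s,\epsilon)$-pressure} is
\[
\underline{\mathbf\Psi}(s,\epsilon)=\exp\int_\Omega\liminf_{k\to\infty}\frac1k\log Z_k(\omega,s,\epsilon)\,d\mu(\omega).
\]
The \emph{upper $(s,\epsilon)$-pressure} $\overline{\mathbf\Psi}(s,\epsilon)$ is defined in the same way with $\limsup$. The symbol $\mathbf\Psi$ stands for either of them.
\end{defn}

For fixed $\epsilon$ the numbers $M_v(\omega,\epsilon)$ are bounded, so $1\leq\mathbf\Psi(0,\epsilon)<\infty$. By~\eqref{ratioBounds},
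\begin{equation}\label{pressureBounds}
(c_{\min}\epsilon)^{h}\,\mathbf\Psi(s,\epsilon)\leq\mathbf\Psi(s+h,\epsilon)\leq\epsilon^{h}\,\mathbf\Psi(s,\epsilon)\qquad(s,h\geq0).
\end{equation}
Hence $\mathbf\Psi(\cdot,\epsilon)$ is continuous and decreases strictly to $0$, and there is a unique $s_{H,\epsilon}\geq0$ with $\mathbf\Psi(s_{H,\epsilon},\epsilon)=1$.

\begin{rem}
This is the pressure of~\cite{Troscheit17} with the matrices multiplied out. There $\mathbf P^s_\epsilon(\omega)$ is a block matrix. The $(v,w)$ entry of its block in position $(i,i+q-1)$ is the sum of $c_\e^s$ over the paths $\e\in E_v(\sigma^{i-1}\omega,\epsilon)$ that have length $q$ and end at $w$. One adds up the blocks in the first row of $\mathbf P^s_\epsilon(\omega)\cdots\mathbf P^s_\epsilon(\sigma^{k-1}\omega)$ and takes the largest row sum, and the result is~\eqref{sumDef}. The pressure is then defined as the geometric expectation of $\lim_kZ_k^{1/k}$. We neither use nor prove the existence of this limit for fixed $\epsilon$. Our theorem holds for both $\liminf$ and $\limsup$, and so it contains the statement for the limit.

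In Definition~\ref{stoppingDefn} the maximal family is chosen separately for each initial vertex. This is how it is used in~\cite{Troscheit17}, although the definition there does not display the vertex. The convention is necessary. Take one graph on $\{1,2\}$ with two edges, carrying $x/3$ and $(x+2)/3$, for each ordered pair of vertices, and let $\Delta=[0,1]$. A maximal family chosen for both initial vertices together could consist entirely of paths from $1$ to $2$, and the pressure would vanish.
\end{rem}

\subsection{Results for $1$-variable RGDS}

We begin with three properties of the numbers $M_v(\omega,\epsilon)$ that hold for every realisation.

\begin{lma}\label{countingLemma}
Let $v\in V$, $\omega\in\Omega$ and $0<\epsilon<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $K_v(\omega)$ is covered by $M_v(\omega,\epsilon)$ sets of diameter at most $3\epsilon|\Delta|$.
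\item A separated family of $\omega$-paths from $v$, all of ratio greater than $\epsilon$, has at most $M_v(\omega,\epsilon)$ members.
\item If $\g$ is an $\omega$-path from $v$ with $c_\g>\epsilon$, then
$M_v(\omega,\epsilon)\geq M_{\tau(\g)}(\sigma^{|\g|}\omega,\epsilon/c_\g)$.
\end{enumerate}
\end{lma}

The next lemma is the only place where connectivity is used, and the only place where we need more of $\mu$ than invariance and ergodicity.

\begin{lma}\label{zeroOneLemma}
There is a constant $s_B\in[0,\infty)$ such that, almost surely, for all $v\in V$,
\[
\beta_v(\omega):=\limsup_{\epsilon\to0}\frac{\log M_v(\omega,\epsilon)}{-\log\epsilon}=s_B.
\]
\end{lma}

Given a Borel set $G\subseteq\Omega$ of `good' realisations, we count the bad levels by
\[
b(\omega,n)=\#\{0\leq j<n:\sigma^j\omega\notin G\}.
\]
The main estimate says that a selection may lose a fixed factor at every bad level, provided that bad levels are rare.

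\begin{lma}\label{keyLemma}
Let $0<t<s$ and $\kappa>0$, put $\delta=(s-t)/\kappa$, and suppose that $\mu(G)>1-\delta$. Let $F$ be a selection such that
\begin{equation}\label{keyHyp}
\#F_v(\omega)\geq c_\e^{-s}\,c_{\max}^{\kappa\, b(\omega,|\e|)}\qquad\text{for all $v\in V$, $\omega\in\Omega$ and $\e\in F_v(\omega)$.}
\end{equation}
Then, almost surely, for all $v\in V$,
\[
\dim_HK^F_v(\omega)\geq t\qquad\text{and}\qquad\sum_{\f\in F^{(k)}_v(\omega)}c_\f^{\,t}\geq1\quad\text{for all large $k$.}
\]
\end{lma}

We can now state Troscheit's theorem.

\begin{theo}[Main Theorem of~\cite{Troscheit17}]\label{mainTheo}
Let $\mathbf\Gamma$ be non-trivial and stochastically strongly connected, and let $s_B$ be the constant of Lemma~\ref{zeroOneLemma}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Almost surely, for all $v\in V$, the box counting dimension of $K_v(\omega)$ exists and
\[
\dim_HK_v(\omega)=\dim_PK_v(\omega)=\dim_BK_v(\omega)=s_B.
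\]
\item For both the upper and the lower pressure,
\[
\lim_{\epsilon\to0}s_{H,\epsilon}=\lim_{\epsilon\to0}\frac{\log\mathbf\Psi(0,\epsilon)}{-\log\epsilon}=s_B.
\]
Moreover, if $t<s_B$ and $\epsilon$ is small enough, then almost surely $\dim_HK_{v,\epsilon}(\omega)\geq t$ for all $v\in V$.
\end{enumerate}
\end{theo}

\section{Proofs}\label{proofSection}

We use three textbook facts about a Borel set $A\subseteq\Omega$ and a compact set $K\subseteq\R^d$.
\begin{itemize}
\item \emph{L\'evy's zero--one law}~\cite{Durrett}. Almost surely, $\mu(A\mid\omega_1,\dots,\omega_n)$ converges to the indicator function of $A$.
\item \emph{Birkhoff's theorem}~\cite{Durrett}. Almost surely, $\frac1n\#\{0\leq j<n:\sigma^j\omega\in A\}\to\mu(A)$.
\item \emph{The mass distribution principle}~\cite{FractalGeo}. If a probability measure $\nu$ on $K$ satisfies $\nu(B(x,r))\leq Cr^t$ for all $x\in K$ and all $0<r<r_0$, then $\dim_HK\geq t$.
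\end{itemize}
Each function $M_v(\cdot,\epsilon)$ is continuous on $\Omega$, since it depends on finitely many letters. It follows that $\beta_v$, and the sets $G$ chosen below, are Borel.

\subsection{Proof of Lemma~\ref{countingLemma}}

(i) Every $\omega$-path from $v$ of length $k_{\max}(\epsilon)$ has an initial segment in $E^*_v(\omega,\epsilon)$. So the sets $S_\e(\Delta)$ with $\e\in E^*_v(\omega,\epsilon)$ cover $K_v(\omega)$, and each has diameter at most $\epsilon|\Delta|$. By maximality each of them meets $S_\f(\Delta)$ for some $\f\in E_v(\omega,\epsilon)$. The closed $\epsilon|\Delta|$-neighbourhoods of these sets $S_\f(\Delta)$ form the required cover.

(ii) Extend each path, one edge at a time, until its ratio is at most $\epsilon$. The images of $\Delta$ only shrink, so we obtain a separated subfamily of $E^*_v(\omega,\epsilon)$ of the same size.

(iii) The paths $\g\e$ with $\e\in E_{\tau(\g)}(\sigma^{|\g|}\omega,\epsilon/c_\g)$ form a separated subfamily of $E^*_v(\omega,\epsilon)$.\qed

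\subsection{Proof of Lemma~\ref{zeroOneLemma}}

If there are $D$ edges in total, then $1\leq M_v(\omega,\epsilon)\leq D^{k_{\max}(\epsilon)}$, so the functions $\beta_v$ are non-negative and bounded. Let $s_B$ be the largest of their essential suprema. Fix $s<s_B$ and put $A_v=\{\omega:\beta_v(\omega)>s\}$. It is enough to show that $\mu(A_v)=1$ for every $v$.

Suppose that a word $u$ carries a path of length $|u|$ from $v$ to $w$. By Lemma~\ref{countingLemma}(iii) we have $\beta_v(\omega)\geq\beta_w(\sigma^{|u|}\omega)$ for $\omega\in[u]$. Hence, by independence,
\begin{equation}\label{cylinderBound}
\mu(A_v\cap[u])\geq\mu([u])\,\mu(A_w).
\end{equation}
Some $A_w$ has positive measure, so stochastic strong connectedness and~\eqref{cylinderBound} give $p:=\min_v\mu(A_v)>0$. By non-triviality \emph{every} word $u$ carries a path of length $|u|$ from $v$ to some vertex. Thus~\eqref{cylinderBound} also gives $\mu(A_v\mid\omega_1,\dots,\omega_n)\geq p$ for all $n$, and $\mu(A_v)=1$ by L\'evy's law.\qed

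\subsection{Proof of Lemma~\ref{keyLemma}}

By Birkhoff's theorem, for almost every $\omega$ there is $k_0$ such that $b(\omega,n)\leq\delta n$ for all $n\geq k_0$. Fix such an $\omega$ and a vertex $v$, and abbreviate $F^{(k)}=F^{(k)}_v(\omega)$ and $K=K^F_v(\omega)$.

Give the empty path mass $1$ and share the mass of each path equally among its children:
\[
p(\f\e)=\frac{p(\f)}{\#F_{\tau(\f)}(\sigma^{|\f|}\omega)}\qquad\text{for }\f\in F^{(k)},\ \e\in F_{\tau(\f)}(\sigma^{|\f|}\omega).
\]
Since $b(\omega,m+n)=b(\omega,m)+b(\sigma^m\omega,n)$, induction on $k$ and~\eqref{keyHyp} give $p(\f)\leq c_\f^{\,s}c_{\max}^{-\kappa\,b(\omega,|\f|)}$. For $\f\in F^{(k)}$ we have $|\f|\geq k$ and $c_\f\leq c_{\max}^{|\f|}$. Therefore
\begin{equation}\label{massBound}
p(\f)\leq c_\f^{\,s}\,c_{\max}^{-\kappa\delta|\f|}\leq c_\f^{\,s-\kappa\delta}=c_\f^{\,t}\qquad\text{for }\f\in F^{(k)},\ k\geq k_0.
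\end{equation}
The masses on each level add up to $1$, which proves the second claim.

The compact sets $S_\f(\Delta)$ are nested, are disjoint on each level and shrink to points. So there is a Borel probability measure $\nu$ on $K$ with $\nu(S_\f(\Delta))=p(\f)$. The paths used by $F$ have length at most $L$ and are thus finite in number. Hence there is $\gamma>0$ such that any two of their images of $\Delta$ that are disjoint lie at distance at least $\gamma$.

Let $x\in K$ and $0<r<\gamma c_{\min}^{Lk_0}$. For each $j$ let $\f_j$ be the member of $F^{(j)}$ with $x\in S_{\f_j}(\Delta)$, and let $k$ be least with $\gamma c_{\f_k}\leq r$. Then $k>k_0$, because $c_{\f_j}\geq c_{\min}^{Lj}$. If $y\in K\setminus S_{\f_k}(\Delta)$, then for some $j<k$ the points $x$ and $y$ lie in the images of two different children of $\f_j$, and so $|x-y|\geq\gamma c_{\f_j}>r$. Thus $B(x,r)\cap K\subseteq S_{\f_k}(\Delta)$, and by~\eqref{massBound},
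\[
\nu(B(x,r))\leq p(\f_k)\leq c_{\f_k}^{\,t}\leq(r/\gamma)^t.
\]
The mass distribution principle gives $\dim_HK\geq t$.\qed

\subsection{Proof of Theorem~\ref{mainTheo}}

All the lower bounds are trivial if $s_B=0$. While proving them we therefore fix $0<t<s<s_B$, define $\kappa>0$ by $c_{\max}^\kappa=c_{\min}^{s_B}$, and put $\delta=(s-t)/\kappa$. Condition~\eqref{keyHyp} then reads
\begin{equation}\label{keyHypTwo}
\#F_v(\omega)\geq c_\e^{-s}\,c_{\min}^{s_B\,b(\omega,|\e|)}.
\end{equation}
It holds automatically when $b(\omega,|\e|)=|\e|$, for then the right hand side is at most $c_{\min}^{(s_B-s)|\e|}\leq1$.

\subsubsection{Proof of \textup{(a)}}

Let $G_m$ be the set of $\omega$ such that for every $v\in V$ there is $\epsilon\in[1/m,1)$ with
\begin{equation}\label{goodScale}
M_v(\omega,\epsilon)\geq(c_{\min}\epsilon)^{-s}.
\end{equation}
These sets increase with $m$, and by Lemma~\ref{zeroOneLemma} their union has full measure. Take $G=G_m$ with $m$ so large that $\mu(G)>1-\delta$.

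For $\omega\in G$ let $F_v(\omega)=E_v(\omega,\epsilon)$, where $\epsilon\geq1/m$ satisfies~\eqref{goodScale}. Then~\eqref{keyHypTwo} holds, since $c_\e>c_{\min}\epsilon$. For $\omega\notin G$ let $F_v(\omega)$ consist of a single edge of $\Gamma_{\omega_1}$ leaving $v$. Then~\eqref{keyHypTwo} holds, since $b(\omega,1)=1$. All these paths have length at most $k_{\max}(1/m)$, so $F$ is a selection, and Lemma~\ref{keyLemma} gives $\dim_HK_v(\omega)\geq t$ almost surely.

Let $t$ increase to $s_B$ along a sequence. With Lemma~\ref{countingLemma}(i) and Lemma~\ref{zeroOneLemma} we obtain, almost surely,
\[
s_B\leq\dim_HK_v(\omega)\leq\overline\dim_BK_v(\omega)\leq\beta_v(\omega)=s_B.
\]
This proves (a).

\subsubsection{Proof of \textup{(b)}}

We start with the upper bound. The family $E^{(k)}_v(\omega,\epsilon)$ is separated and its ratios exceed $(c_{\min}\epsilon)^k$. By Lemma~\ref{countingLemma}(ii) it has at most $M_v(\omega,(c_{\min}\epsilon)^k)$ members, so Lemma~\ref{zeroOneLemma} gives $\mathbf\Psi(0,\epsilon)\leq(c_{\min}\epsilon)^{-s_B}$. Also $1\leq\epsilon^{s_{H,\epsilon}}\mathbf\Psi(0,\epsilon)$ by~\eqref{pressureBounds}. Hence
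\begin{equation}\label{sandwich}
s_{H,\epsilon}\leq\frac{\log\mathbf\Psi(0,\epsilon)}{-\log\epsilon}\leq s_B\,\frac{\log(c_{\min}\epsilon)}{\log\epsilon},
\end{equation}
and the right hand side tends to $s_B$ as $\epsilon\to0$.

For the lower bound fix $s'\in(s,s_B)$. By (a) the \emph{lower} box counting dimension of each $K_w(\omega)$ is almost surely $s_B$. So Lemma~\ref{countingLemma}(i) shows that almost surely $M_w(\omega,r)\geq r^{-s'}$ for all small $r$. As $M_w\geq1$ at all scales, there is $\eta>0$ for which the set
\[
G=\bigl\{\omega: M_w(\omega,r)\geq\eta\,r^{-s'}\text{ for all }w\in V\text{ and }0<r<1\bigr\}
\]
has $\mu(G)>1-\delta$. Let $\epsilon$ be so small that $\eta\,\epsilon^{-s'}\geq(c_{\min}\epsilon)^{-s}$. We claim that the $\epsilon$-stopping graph satisfies~\eqref{keyHypTwo} for this $G$.

Let $\e\in E_v(\omega,\epsilon)$ and $b=b(\omega,|\e|)$. We may assume that $b<|\e|$. Then $\sigma^j\omega\in G$ for some $j\leq b$. The initial segment $\g$ of $\e$ of length $j$ is proper, so $c_\g>\epsilon$, and also $c_\g\geq c_{\min}^{b}$. By Lemma~\ref{countingLemma}(iii),
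\[
M_v(\omega,\epsilon)\geq M_{\tau(\g)}(\sigma^j\omega,\epsilon/c_\g)\geq\eta\,\epsilon^{-s'}c_\g^{\,s'}\geq(c_{\min}\epsilon)^{-s}c_{\min}^{s'b}\geq c_\e^{-s}c_{\min}^{s_Bb},
\]
as claimed.

Lemma~\ref{keyLemma} now shows that, almost surely, $\dim_HK_{v,\epsilon}(\omega)\geq t$ for all $v$, and $Z_k(\omega,t,\epsilon)\geq1$ for all large $k$. The latter gives $\mathbf\Psi(t,\epsilon)\geq1$, that is, $s_{H,\epsilon}\geq t$. This holds for all small $\epsilon$, and $t<s_B$ was arbitrary, so $\liminf_{\epsilon\to0}s_{H,\epsilon}\geq s_B$. Together with~\eqref{sandwich} this proves (b).\qed

\begin{thebibliography}{99}

\bibitem{Barnsley12}
M.~Barnsley, J.~E. Hutchinson and \"O.~Stenflo, \emph{$V$-variable fractals: dimension results}, Forum Math. \textbf{24} (2012), 445--470.

\bibitem{Derriennic83}
Y.~Derriennic, \emph{Un th\'eor\`eme ergodique presque sous-additif}, Ann. Probab. \textbf{11} (1983), 669--677.

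\bibitem{Durrett}
R.~Durrett, \emph{Probability: Theory and Examples}, 5th ed., Cambridge University Press, 2019.

\bibitem{Falconer89}
K.~J. Falconer, \emph{Dimensions and measures of quasi self-similar sets}, Proc. Amer. Math. Soc. \textbf{106} (1989), 543--554.

\bibitem{FractalGeo}
K.~J. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 3rd ed., Wiley, 2014.

\bibitem{Hambly92}
B.~M. Hambly, \emph{Brownian motion on a homogeneous random fractal}, Probab. Theory Related Fields \textbf{94} (1992), 1--38.

\bibitem{Hutchinson81}
J.~E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{Kamae82}
T.~Kamae, \emph{A simple proof of the ergodic theorem using nonstandard analysis}, Israel J. Math. \textbf{42} (1982), 284--290.

\bibitem{Katznelson82}
Y.~Katznelson and B.~Weiss, \emph{A simple proof of some ergodic theorems}, Israel J. Math. \textbf{42} (1982), 291--296.

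\bibitem{Liu02}
Y.-Y. Liu and J.~Wu, \emph{A dimensional result for random self-similar sets}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2125--2131.

\bibitem{Mauldin88}
R.~D. Mauldin and S.~C. Williams, \emph{Hausdorff dimension in graph directed constructions}, Trans. Amer. Math. Soc. \textbf{309} (1988), 811--829.

\bibitem{Roy11}
M.~Roy and M.~Urba\'nski, \emph{Random graph directed Markov systems}, Discrete Contin. Dyn. Syst. \textbf{30} (2011), 261--298.

\bibitem{Troscheit17}
S.~Troscheit, \emph{On the dimensions of attractors of random self-similar graph directed iterated function systems}, J. Fractal Geom. \textbf{4} (2017), 257--303; arXiv:1511.03461.

\end{thebibliography}

\end{document}
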